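\documentclass[10pt]{article}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{Df}{Definition}[section]
\newtheorem{Te}[Df]{Theorem}
\newtheorem{Po}[Df]{Proposition}
\newtheorem{Cr}[Df]{Corollary}
\newtheorem{Lm}[Df]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Bdm}{\noindent{\it Proof.}\ }
\newcommand{\Edm}{\ \rule{2mm}{2mm}\medskip}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\FP}{\mathrm{FP}}

\begin{document}

\title{\bf Higher coherence of Artin-Schelter regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $A$ be an Artin-Schelter regular algebra of global dimension $d\geq 2$. We prove that every graded $A$-module of type $\FP_{d-2}$ has a finite resolution by finitely generated free modules. In other words, $A$ is graded $(d-2)$-coherent. The theorem holds for all regular algebras over all fields: $A$ is not assumed to be noetherian, a domain, $N$-Koszul or generated in degree one. The proof combines an inequality between the last two Betti sequences of a module with a rigidity property of integer sequences. The result is a step towards the conjecture that regular algebras are noetherian, which it does not settle.
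\end{abstract}

\section{Introduction}

Koszul homology of $N$-homogeneous algebras was defined by Berger in~\cite{rb:Nkocal}. If $A$ is $N$-Koszul and $M$ is a right $A$-module, this homology is $\Tor^A_{\bullet}(M,k)$, so it counts the generators, the relations and the higher syzygies of $M$. The algebras which gave rise to $N$-Koszulity~\cite{rb:nonquad} are the regular algebras of Artin and Schelter~\cite{as:regular}. Even for them, one does not know in general when these spaces are finite-dimensional. Their finiteness for all finitely generated graded modules $M$ is the conjecture, going back to~\cite{as:regular}, that regular algebras are noetherian (see the survey~\cite{rog:survey}).

There is a standard scale of weaker properties~\cite{bp:finite}. A graded module $M$ is \emph{of type $\FP_n$} if $\Tor_i^A(M,k)$ is finite-dimensional for $i\leq n$, and \emph{of type $\FP_{\infty}$} if this holds for all $i$. The algebra $A$ is \emph{graded $n$-coherent} if every graded module of type $\FP_n$ is of type $\FP_{\infty}$. The case $n=0$ is the noetherian property, and the case $n=1$ is graded coherence. For an algebra of global dimension $d$, earlier work gives the following.
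\\

1. Small dimensions: regular algebras with $d\leq 3$ are noetherian. The proof goes through their classification and the geometry of their point modules~\cite{as:regular, atv:elliptic, ste:three, ste:elliptic}.

2. Dimension four and beyond: the noetherian property is known for many explicit families, see~\cite{rog:survey} and, for a recent classification of some of them, \cite{four:class}.

3. Exponential growth: if the growth condition is removed from the definition of regularity, the algebras with $d=2$ need not be noetherian~\cite{zh:two}, but they are graded coherent~\cite{pio:coherent}. G\'elinas found non-coherent examples for every $d\geq 4$~\cite{gel:stable}.

4. General bounds: an algebra of Hochschild dimension $d$ is $d$-coherent, as shown by Pavlov and Dusman~\cite{pd:higher}. For a connected graded algebra of polynomial growth, comparing Hilbert series at once gives graded $(d-1)$-coherence (Subsection \ref{hilbert}).
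\\

Our main result goes one step further, in every dimension, using only the axioms of Artin and Schelter.

\begin{Te} \label{main}
Every Artin-Schelter regular algebra of global dimension $d\geq 2$ is graded $(d-2)$-coherent, on the right and on the left.
\end{Te}

For $d=2$ and $d=3$, this recovers the noetherian property and graded coherence respectively, with no use of the classification. For $d\geq 4$, the statement is new as far as we know. In dimension 4, it says that every finitely presented graded right ideal has a finite resolution by finitely generated free modules. We stress that for $d\geq 4$ the theorem is weaker than coherence, and we do not prove that regular algebras are noetherian or coherent.

The paper is organized as follows. Section 2 deals with truncations of minimal resolutions and with the Hilbert function of a regular algebra. In Section 3, we show that the graded Betti numbers $\beta_{i,j}$ of a module living in degrees $\geq 0$ satisfy
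\begin{equation} \label{fundintro}
\sum_{j\leq n+1}\beta_{d,j}\,\dim A_{j+c}\ \leq\ \sum_{j\leq n}\beta_{d-1,j}\,\dim A_{j+c}
\end{equation}
for all $n,c\geq 0$. The idea of drawing inequalities from a resolution cut at a different degree in each term comes from the work of Eisenbud and Schreyer on polynomial rings~\cite{es:betti}.

Section 4 contains the key step. Inequality (\ref{fundintro}) bounds certain weighted sums of the integers $\beta_{d-1,j}-\beta_{d,j}$ from below. Polynomial growth bounds their generating series from above near $t=1$, a comparison of Hilbert series in the spirit of~\cite{sz:growth}. We prove that an \emph{integer} sequence subject to both bounds is eventually zero. Theorem \ref{main} follows, in a stronger form which assumes the finiteness of a single Betti number.

In Section 5, the method is applied to two consecutive Betti numbers in any position. This gives a criterion for modules of type $\FP_{d-3}$, in particular for finitely presented modules when $d=4$. The examples of Section 6 show that neither the Gorenstein condition nor the growth condition can be dropped from Theorem \ref{main}.

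\section{Minimal resolutions over regular algebras}

We work over an arbitrary field $k$. An algebra $A=\bigoplus_{j\geq 0}A_j$ is always connected graded, that is, $A_0=k$ and $h(j)=\dim A_j$ is finite for all $j$. We put $A_+=\bigoplus_{j>0}A_j$. Unless otherwise stated, modules are graded right modules. The space of homomorphisms $M\rightarrow M'$ of degree $c$ is denoted by $\Hom_A(M,M')_c$, and similarly for $\Ext$.

\subsection{Betti numbers}

A module $M$ is called \emph{admissible} if each $M_j$ is finite-dimensional and $M_j=0$ for $j\ll 0$. Its Hilbert series is $H_M(t)=\sum_j \dim M_j\, t^j$. Finitely generated modules and their submodules are admissible. An admissible module has a minimal free resolution
\begin{equation} \label{resolution}
\cdots \stackrel{\partial}{\longrightarrow} F_{i} \stackrel{\partial}{\longrightarrow} F_{i-1} \stackrel{\partial}{\longrightarrow} \cdots
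\stackrel{\partial}{\longrightarrow} F_{0} \longrightarrow M \longrightarrow 0,
\end{equation}
where $F_i\cong \Tor_i^A(M,k)\otimes A$ is admissible and $\partial F_i\subseteq F_{i-1}A_+$. The \emph{Betti numbers} of $M$ are
$$\beta_{i,j}=\dim \Tor_i^A(M,k)_j,\qquad \beta_i=\sum_j \beta_{i,j},$$
and we write $\beta_i(t)=\sum_j\beta_{i,j}t^j$. Each $\beta_{i,j}$ is finite, whereas $\beta_i$ may be infinite. One has $H_{F_i}(t)=\beta_i(t)H_A(t)$.

We say that $M$ is \emph{normalized} if it is admissible and $M_j=0$ for $j<0$. Then $\beta_{i,j}=0$ for $j<0$. Every admissible module has a normalized shift.

\subsection{Truncations}

Let $F_i^{\leq n}$ be the submodule of $F_i$ generated by its elements of degree $\leq n$. Given a homogeneous basis of $F_i$, it is the direct summand spanned by the basis elements of degree $\leq n$. Hence
\begin{equation} \label{dimhom}
\dim \Hom_A(F_i^{\leq n},A)_c=\sum_{j\leq n}\beta_{i,j}\,h(j+c).
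\end{equation}
By minimality,
\begin{equation} \label{drop}
\partial F_i^{\leq n+1}\subseteq F_{i-1}^{\leq n}.
\end{equation}

\begin{Lm} \label{truncation}
Let $M$ be an admissible module, let $m$ be an integer, and let $G$ be the minimal free resolution of the finite-dimensional module $M/M_{>m}$. Then the complexes $F^{\leq m}$ and $G^{\leq m}$ are isomorphic.
\end{Lm}
\Bdm
Lift the projection $M\rightarrow M/M_{>m}$ to a morphism of complexes $F\rightarrow G$ of degree $0$. It sends $F^{\leq m}$ into $G^{\leq m}$. The spaces $\Tor_i^A(M_{>m},k)$ vanish in degrees $\leq m$, so $\Tor_i^A(M,k)\rightarrow \Tor_i^A(M/M_{>m},k)$ is bijective in these degrees. Thus $F_i^{\leq m}\rightarrow G_i^{\leq m}$ is a morphism of finitely generated free modules which is bijective modulo $A_+$. It is an isomorphism by the graded Nakayama lemma.
\Edm

\subsection{Regular algebras} \label{regular}

\begin{Df} \label{defAS}
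The algebra $A$ is Artin-Schelter regular, or simply regular, of dimension $d$ if the following hold.
\begin{enumerate}
\item The global dimension of $A$ is $d<\infty$.
\item The function $h$ is bounded by a polynomial.
\item $\Ext_A^i(k,A)=0$ for $i\neq d$, and $\Ext_A^d(k,A)$ is one-dimensional.
\end{enumerate}
\end{Df}

We refer to 2 and 3 as the \emph{growth condition} and the \emph{Gorenstein condition}. By~\cite[Proposition 3.1]{sz:growth}, the minimal free resolution $P$ of $k$ over a regular algebra has finitely generated terms. Its dual $\Hom_A(P,A)$ is then, up to a shift, the minimal free resolution of the left module $k$. In particular the opposite algebra is regular, and for any module $M$ one has, up to a shift of the grading,
\begin{equation} \label{exttor}
\Ext_A^i(k,M)\cong \Tor^A_{d-i}(M,k).
\end{equation}
So $\beta_d$ is the dimension of the socle of $M$.

Assume $d\geq 1$. The functor $\Ext_A^d(k,-)$ is right exact, so $\Ext^d_A(k,A)$ maps onto $\Ext^d_A(k,k)$. The latter is nonzero and lives in negative degrees. Consequently
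\begin{equation} \label{negative}
\Ext_A^d(k,A)_c=0 \quad \mbox{for all } c\geq 0.
\end{equation}

\subsection{The Hilbert function} \label{hilbert}

Let $A$ be regular. The resolution $P$ gives $H_A(t)=1/p(t)$, where $p\in \mathbb{Z}[t]$ and $p(0)=1$. The series $H_A$ converges for $|t|<1$. The inverses of the roots of $p$ are therefore nonzero algebraic integers all of whose conjugates have modulus at most $1$. By Kronecker's theorem they are roots of unity. Denote by $g$ the order of the pole of $H_A$ at $t=1$. Since $|H_A(t)|\leq H_A(|t|)$, every pole has order at most $g$.

If $K$ is a submodule of a normalized free module of finite rank $b$, then $H_K$ converges for $|t|<1$, and
\begin{equation} \label{growth}
0\leq H_K(t)\,p(t)\leq b \quad \mbox{for } 0<t<1.
\end{equation}
Applied to $K=\partial F_d\cong F_d$, this gives $\beta_d\leq \beta_{d-1}$, whence the graded $(d-1)$-coherence mentioned in the introduction.

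\begin{Lm} \label{gtwo}
If $A$ is regular of dimension $d\geq 2$, then $g\geq 2$.
\end{Lm}
\Bdm
By the Gorenstein condition and induction on the length, $\Hom_A(L,A)$ and $\Ext^1_A(L,A)$ vanish for every finite-dimensional module $L$. In particular $A$ is infinite-dimensional.

Suppose that $g\leq 1$. Then the poles of $H_A$ are simple, so $h$ is bounded, and $A$ is a finitely generated algebra of Gelfand-Kirillov dimension one. By the theorem of Small, Stafford and Warfield~\cite{ssw:gkone}, the prime radical $J$ of $A$ is nilpotent, and $\bar{A}=A/J$ is a finite module over its center $Z$, which is a finitely generated algebra. Both $J$ and $Z$ are graded. As $Z$ has Krull dimension one, it contains a homogeneous element $z$ of positive degree such that $\bar{A}/z\bar{A}$ is finite-dimensional.

Choose a nonzero homogeneous element $a\in A$ with $aJ=0$. Then $X=aA$ is a noetherian $\bar{A}$-module. The kernel of $z$ on $X$ is a finite-dimensional submodule of $A$, so it is zero. For each $m$, the rule $xz^m\mapsto x$ therefore defines a nonzero homomorphism $Xz^m\rightarrow A$ of degree $-m\deg z$. It extends to $X$, because $X/Xz^m$ is finite-dimensional. For large $m$, the extension sends the generator $a$ to an element of negative degree, hence it is zero. This is a contradiction.
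\Edm

The function $h$ need not be monotone when the generators have various degrees. We replace it by a sum of its translates.

\begin{Lm} \label{weights}
Let $A$ be regular of dimension $d\geq 2$. There are integers $c_1,\ldots ,c_s\geq 0$, not necessarily distinct, such that the integers
$$w_j=h(j+c_1)+\cdots +h(j+c_s),\qquad j\geq 0,$$
are positive and strictly increasing.
\end{Lm}
\Bdm
Choose $q$ such that all roots of $p$ are $q$-th roots of unity, and put
$$\lambda(t)=(1+t+\cdots +t^{q-1})^g=\sum_i\lambda_it^i.$$
The only pole of $\lambda(t)H_A(t)$ is $t=1$, and it has order $g$. For large $m$, the coefficient $v_m=\sum_i\lambda_i\,h(m-i)$ of this series is thus a polynomial in $m$ of degree $g-1$. This degree is positive by Lemma \ref{gtwo}, and $v_m\geq 0$. So there is $m_0\geq \deg \lambda$ such that $v_m$ is positive and strictly increasing for $m\geq m_0$. Take for $c_1,\ldots ,c_s$ the integers $m_0-i$, each repeated $\lambda_i$ times. Then $w_j=v_{j+m_0}$.
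\Edm

From now on, the integers $c_1,\ldots ,c_s$ and the sequence $(w_j)$ are fixed.

\section{An inequality for the last two Betti sequences}

\begin{Po} \label{fund}
Let $A$ be regular of dimension $d\geq 1$ and let $M$ be a normalized module. For all $n,c\geq 0$,
$$\sum_{j\leq n+1}\beta_{d,j}\,h(j+c)\ \leq\ \sum_{j\leq n}\beta_{d-1,j}\,h(j+c).$$
\end{Po}
\Bdm
By Lemma \ref{truncation} with $m=n+1$, we may assume that $M$ is finite-dimensional. Its composition factors are then copies of $k$ placed in degrees $j\geq 0$. For such a factor $L$, one has $\Ext_A^d(L,A)_c=\Ext_A^d(k,A)_{c+j}$, which is zero by (\ref{negative}). Hence $\Ext_A^d(M,A)_c=0$. Since $F_{d+1}=0$, this means that every homomorphism $F_d\rightarrow A$ of degree $c$ factors through $\partial :F_d\rightarrow F_{d-1}$.

By (\ref{drop}), composition with $\partial$ defines a linear map
\begin{equation} \label{surj}
\Hom_A(F_{d-1}^{\leq n},A)_c\longrightarrow \Hom_A(F_d^{\leq n+1},A)_c.
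\end{equation}
Let $f$ belong to the target. Extend $f$ to $F_d$, of which $F_d^{\leq n+1}$ is a direct summand, and write the extension as $f'\circ \partial$ with $f'\in \Hom_A(F_{d-1},A)_c$. The restriction of $f'$ to $F_{d-1}^{\leq n}$ is sent to $f$. So (\ref{surj}) is surjective, and the inequality follows from (\ref{dimhom}).
\Edm

Summing over $c=c_1,\ldots ,c_s$, we obtain the form which will be used.

\begin{Cr} \label{fundw}
Let $A$ be regular of dimension $d\geq 2$ and let $M$ be a normalized module. For all $n\geq 0$,
\begin{equation} \label{ineqw}
\sum_{j\leq n}(\beta_{d-1,j}-\beta_{d,j})\,w_j\ \geq\ \beta_{d,n+1}\,w_{n+1}\ \geq\ 0.
\end{equation}
\end{Cr}

\section{Higher coherence}

\subsection{Rigidity of integer sequences}

\begin{Lm} \label{rigidity}
Let $(w_j)_{j\geq 0}$ be a strictly increasing sequence of positive integers, and let $(b_j)_{j\geq 0}$ be a sequence of integers. Assume that
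\begin{enumerate}
\item the sums $S_n=\sum_{j\leq n}b_jw_j$ are bounded below,
\item the series $B(t)=\sum_j b_jt^j$ converges for $0<t<1$ and is bounded above on this interval.
\end{enumerate}
Then $b_j=0$ for all large $j$.
\end{Lm}
\Bdm
After adding a positive integer to $b_0$, we may assume that $S_n\geq 0$ for all $n$. Put $r_n=\sum_{j\leq n}b_j$. We have to show that $r_n$ is eventually constant. Since $b_j=(S_j-S_{j-1})/w_j$, where $S_{-1}=0$, summation by parts gives
\begin{equation} \label{abel}
r_n=\frac{S_n}{w_n}+u_n,\qquad u_n=\sum_{j<n}\frac{S_j}{w_j}\Big(1-\frac{w_j}{w_{j+1}}\Big).
\end{equation}

1. \emph{The sequence $(u_n)$ converges.} It is nonnegative and nondecreasing, and $r_n\geq u_n$. For any $m$ and $0<t<1$,
$$B(t)=(1-t)\sum_{n\geq 0}r_nt^n\ \geq\ (1-t)\sum_{n\geq m}u_mt^n=u_mt^m.$$
Letting $t$ tend to $1$, we see that $u_m\leq \sup B$. Denote by $\rho$ the limit of $(u_n)$.

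2. \emph{The limit $\rho$ is an integer, and $r_n=\rho$ for infinitely many $n$.} For $m<n$, one has
$$\sum_{m\leq j<n}\Big(1-\frac{w_j}{w_{j+1}}\Big)\ \geq\ \sum_{m\leq j<n}\frac{w_{j+1}-w_j}{w_n}=1-\frac{w_m}{w_n}.$$
For fixed $m$, the right-hand side tends to $1$ as $n$ tends to infinity. So the series $\sum_j(1-w_j/w_{j+1})$ diverges. As $(u_n)$ converges, some subsequence of the nonnegative sequence $(S_n/w_n)$ tends to $0$. Along this subsequence, the integers $r_n$ tend to $\rho$ by (\ref{abel}), so they are eventually equal to $\rho$.

3. \emph{One has $r_n\geq \rho$ for all large $n$.} Indeed, $r_n\geq u_n>\rho-1$ for large $n$, and both $r_n$ and $\rho$ are integers.

4. \emph{Conclusion.} Put $\varepsilon_n=r_n-\rho$. By steps 2 and 3, there is $m$ such that $\varepsilon_m=0$ and $\varepsilon_j\geq 0$ for all $j\geq m$. For any $n>m$ with $\varepsilon_n=0$, a second summation by parts gives
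$$S_n-S_m=\sum_{m<j\leq n}(\varepsilon_j-\varepsilon_{j-1})\,w_j=-\sum_{m\leq j<n}\varepsilon_j\,(w_{j+1}-w_j).$$
Since $S_n\geq 0$ and $w_{j+1}-w_j\geq 1$, we get $\sum_{m\leq j<n}\varepsilon_j\leq S_m$. There are infinitely many such $n$. Therefore only finitely many of the nonnegative integers $\varepsilon_j$, $j\geq m$, are nonzero.
\Edm

\subsection{The main theorem}

\begin{Te} \label{strong}
Let $A$ be regular of dimension $d\geq 2$ and let $M$ be an admissible module. If $\beta_{d-2}$ is finite, then $\beta_{d-1}$ and $\beta_d$ are finite.
\end{Te}
\Bdm
We may assume that $M$ is normalized. We apply Lemma \ref{rigidity} to the sequence $(w_j)$ of Lemma \ref{weights} and to
$$b_j=\beta_{d-1,j}-\beta_{d,j}.$$
The sums $S_n$ are nonnegative by Corollary \ref{fundw}. Put $K=\partial F_{d-1}$. The exact sequence
$$0\longrightarrow F_d\longrightarrow F_{d-1}\longrightarrow K\longrightarrow 0$$
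gives the identity of formal series $B(t)=H_K(t)\,p(t)$. Now $K$ is a submodule of $F_{d-2}$, which has finite rank. By (\ref{growth}), $B(t)$ converges for $0<t<1$ and is at most $\beta_{d-2}$ there. Hence $b_j=0$ for all large $j$.

It follows that $S_n$ is equal to a constant $S$ for large $n$. By (\ref{ineqw}), we then have $\beta_{d,n+1}\,w_{n+1}\leq S$. Since $w_{n+1}$ tends to infinity, $\beta_{d,j}=0$ for large $j$. Finally, $\beta_{d-1,j}=b_j+\beta_{d,j}=0$ for large $j$.
\Edm

\noindent{\it Proof of Theorem \ref{main}.} A graded module of type $\FP_{d-2}$ is, as usual, understood to be finitely generated, so it is admissible. Its Betti numbers $\beta_i$ are finite for $i\leq d-2$ by assumption, finite for $i=d-1,d$ by Theorem \ref{strong}, and zero for $i>d$. The statement for left modules follows by passing to the opposite algebra.
\Edm

\subsection{First consequences}

By (\ref{exttor}), Theorem \ref{strong} has an equivalent form in which $d$ does not appear.

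\begin{Cr}
Let $A$ be regular of dimension at least $2$ and let $M$ be an admissible module. If $\Ext_A^2(k,M)$ is finite-dimensional, then so are $\Ext_A^1(k,M)$ and the socle of $M$.
\end{Cr}

Suppose that $A$ is moreover $N$-Koszul, and regard $M$ as a bimodule on which $A_+$ acts by zero on the left. The Koszul homology $HK_i(A,M)$ of~\cite{rb:Nkocal} is then $\Tor_i^A(M,k)$. Thus, if $HK_{d-2}(A,M)$ is finite-dimensional, so is the Koszul homology of $M$ in all higher degrees.

\begin{Cr} \label{rational}
Let $A$ be regular of dimension $d\geq 2$. If $M$ is of type $\FP_{d-2}$, then $H_M(t)/H_A(t)$ is a Laurent polynomial with integer coefficients. In particular, $H_M$ is rational.
\end{Cr}
\Bdm
This quotient is $\sum_i(-1)^i\beta_i(t)$, and all the $\beta_i$ are finite.
\Edm

\begin{Cr} \label{four}
Let $A$ be regular of dimension $4$.
\begin{enumerate}
\item Every finitely presented graded right ideal of $A$ is of type $\FP_{\infty}$.
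\item If the kernel of a homogeneous map between finitely generated free modules is finitely generated, then it is of type $\FP_{\infty}$.
\item Let $C$ be a finitely presented graded subalgebra of $A$ such that $A$ is a free graded left $C$-module. Then $k$ has a finite resolution by finitely generated free $C$-modules.
\end{enumerate}
\end{Cr}
\Bdm
In 1 and 2, the quotient by the ideal and the cokernel of the map are of type $\FP_2$. By Theorem \ref{main} they are of type $\FP_{\infty}$, and the long exact sequences of $\Tor$ give the result. In 3, put $M=k\otimes_CA$. Then $\Tor_i^A(M,k)=\Tor_i^C(k,k)$, which is finite-dimensional for $i\leq 2$. Hence it is finite-dimensional for all $i$, and it is zero for $i>4$.
\Edm

\section{Two consecutive Betti numbers}

\subsection{A general statement}

Theorem \ref{strong} concerns the pair $(\beta_{d-1},\beta_d)$, for which the necessary control of $\Ext_A^d(M,A)$ comes from the Gorenstein condition. For a pair in another position, we need an additional assumption.

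\begin{Te} \label{pair}
Let $A$ be regular of dimension $d\geq 2$, let $M$ be an admissible module and let $e\geq 1$. Assume that $\beta_i$ is finite for $i=e-1$ and for all $i\geq e+2$. Assume also one of the following.
\begin{enumerate}
\item Each homogeneous component of $\Ext_A^{e+1}(M,A)$ is finite-dimensional.
\item The algebra $A$ is a domain.
\end{enumerate}
Then $\beta_e$ and $\beta_{e+1}$ are finite.
\end{Te}
\Bdm
We may assume that $M$ is normalized. Put $K=\partial F_e\subseteq F_{e-1}$, so that
\begin{equation} \label{eulerK}
H_K(t)\,p(t)=\sum_{i\geq e}(-1)^{i-e}\beta_i(t).
\end{equation}
Below, $n$ is always large enough to have $F_i=F_i^{\leq n}$ for all $i\geq e+2$. By (\ref{drop}), we then have a complex
\begin{equation} \label{three}
F_{e+2}\longrightarrow F_{e+1}^{\leq n+1}\longrightarrow F_e^{\leq n}.
\end{equation}
It is exact in the middle, since $\partial F_{e+2}$ is the kernel of $\partial$ on the whole of $F_{e+1}$.

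Case 1. Apply $\Hom_A(-,A)_c$ to (\ref{three}). Restriction defines a map from $\Ext_A^{e+1}(M,A)_c$ to the cohomology at the middle term. This map is onto, because a homomorphism $F_{e+1}^{\leq n+1}\rightarrow A$ vanishing on $\partial F_{e+2}$ extends to $F_{e+1}$, and the extension still vanishes on $\partial F_{e+2}$. Consequently, the difference
$$\dim \Hom_A(F_{e+1}^{\leq n+1},A)_c-\dim \Hom_A(F_e^{\leq n},A)_c$$
is at most $\dim \Ext_A^{e+1}(M,A)_c+\dim \Hom_A(F_{e+2},A)_c$, a finite number independent of $n$. Put $b_j=\beta_{e,j}-\beta_{e+1,j}$ and sum over $c=c_1,\ldots ,c_s$. By (\ref{dimhom}), there is a constant $\gamma$ such that, for all large $n$,
\begin{equation} \label{ineqpair}
\sum_{j\leq n}b_jw_j\ \geq\ \beta_{e+1,n+1}\,w_{n+1}-\gamma.
\end{equation}
By (\ref{eulerK}), the series $\sum_jb_jt^j$ differs from $H_K(t)p(t)$ by a polynomial, so it converges and is bounded on $(0,1)$ by (\ref{growth}). Lemma \ref{rigidity} shows that $b_j=0$ for large $j$. The left-hand side of (\ref{ineqpair}) is then eventually constant. Hence $\beta_{e+1,j}$ vanishes for large $j$, and so does $\beta_{e,j}$.

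Case 2. A domain of polynomial growth contains no free subalgebra on two generators, so it is an Ore domain. Let $Q$ be its division ring of fractions. The rank of a module $X$, that is, the dimension of $X\otimes_AQ$, is additive on exact sequences. Let $\rho$ be the rank of $K$. One can choose $\rho$ elements in a homogeneous basis of $F_{e-1}$ so that the projection on the corresponding coordinates is injective on $K\otimes_AQ$, hence on $K$. By (\ref{growth}),
\begin{equation} \label{rankbound}
H_K(t)\,p(t)\leq \rho \quad \mbox{for } 0<t<1.
\end{equation}

Let $r_n$ be the sum of the coefficients of $t^0,\ldots ,t^n$ in (\ref{eulerK}). By the exactness of (\ref{three}) and of the resolution, the cokernel of $F_{e+1}^{\leq n+1}\rightarrow F_e^{\leq n}$ has rank $r_n-\beta_{e+1,n+1}$. This cokernel maps onto $\partial F_e^{\leq n}$, which has rank $\rho$ for large $n$. Thus
\begin{equation} \label{rankineq}
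r_n-\rho\ \geq\ \beta_{e+1,n+1}\ \geq\ 0 \quad \mbox{for large } n.
\end{equation}
On the other hand, (\ref{rankbound}) gives
$$\sum_{n\geq 0}(r_n-\rho)\,t^n=\frac{H_K(t)\,p(t)-\rho}{1-t}\leq 0 \quad \mbox{for } 0<t<1.$$
Letting $t$ tend to $1$, we find that $r_n=\rho$ for large $n$. By (\ref{rankineq}), $\beta_{e+1,j}=0$ for large $j$. Then $\beta_{e,j}=r_j-r_{j-1}=0$ for large $j$.
\Edm

\subsection{Modules of type $\FP_{d-3}$}

\begin{Cr} \label{dminusthree}
Let $A$ be regular of dimension $d\geq 3$ and let $M$ be of type $\FP_{d-3}$. Then $M$ is of type $\FP_{\infty}$ if and only if its socle is finite-dimensional and each homogeneous component of $\Ext_A^{d-1}(M,A)$ is finite-dimensional. If $A$ is a domain, the condition on the socle is sufficient.
\end{Cr}
\Bdm
The socle has dimension $\beta_d$ by (\ref{exttor}). Both conditions clearly hold if all the $\beta_i$ are finite. The converse and the last assertion are the two cases of Theorem \ref{pair} with $e=d-2$.
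\Edm

When $d=4$, the corollary applies to all finitely presented modules. We do not know whether its two conditions are satisfied by all such modules over every regular algebra of dimension $4$. By the corollary, this is equivalent to the graded coherence of these algebras.

\section{Examples}

\subsection{The Gorenstein condition is needed}

We recall a known example of a non-coherent Koszul algebra (see~\cite{pol:proj}):
$$A=k\langle x,y,z\rangle/(xy,\ yz,\ xz-zx).$$
Take $xy$, $yz$ and $xz$ as leading words. The only overlap is $xyz$, and both of its reductions are zero. So the words $z^ay^bx^c$ form a PBW basis, $A$ is Koszul of global dimension $3$, and $H_A(t)=(1-t)^{-3}$.

Left multiplication by $x$ kills $z^ay^bx^c$ if $b\geq 1$, and sends $z^ax^c$ to $z^ax^{c+1}$. Its kernel is therefore $\bigoplus_{a\geq 0}z^ayA$, which is not finitely generated. Thus $A/xA$ is of type $\FP_1$ and not of type $\FP_2$. Conditions 1 and 2 of Definition \ref{defAS} do not suffice for Theorem \ref{main}.

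\subsection{The growth condition is needed in every dimension}

The following combines the classical examples of Stallings~\cite{sta:group} and Bieri~\cite{bie:normal} with Keller's Calabi-Yau completions~\cite{kel:completion}. It is in the spirit of the examples in~\cite{gel:stable}.

\begin{Po}
For every $d\geq 2$, there is an algebra satisfying conditions 1 and 3 of Definition \ref{defAS} which is not graded $(d-2)$-coherent.
\end{Po}
\Bdm
Let $V$ be a vector space with basis $x,y$, let $T=T(V)$, and let $C=T^{\otimes (d-1)}$. Dualizing the standard bimodule resolution of $T$, we obtain the bimodule map
$$\delta :T\otimes T\longrightarrow T\otimes V^{\ast}\otimes T,\qquad \delta(1\otimes 1)=\sum_{v=x,y}\big(v\otimes v^{\ast}\otimes 1-1\otimes v^{\ast}\otimes v\big).$$
It remains injective after applying $k\otimes_T-$ or $-\otimes_Tk$. So $\delta$ is injective, and its cokernel $\omega$ is free as a left and as a right $T$-module. By the K\"unneth formula, $\Ext^i_{C^e}(C,C^e)$ is zero for $i\neq d-1$, and for $i=d-1$ it is $\Omega=\omega^{\otimes (d-1)}$, which is free over $C$ on each side.

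Shift the grading of $\Omega$ so that its bimodule generators have degree $1$, and put $A=T_C(\Omega)$. This is a connected graded algebra, free as a left $C$-module. Since $\Omega$ is free on each side, its tensor powers over $C$ coincide with the derived ones, so $A$ is the $d$-Calabi-Yau completion of $C$. By~\cite[Theorem 4.8]{kel:completion}, $A$ is homologically smooth and $d$-Calabi-Yau. A connected graded algebra with these properties satisfies conditions 1 and 3~\cite[Lemma 1.2]{rrz:skew}.

Let $X=k[u]$, where $u$ has degree $1$ and each of the $2(d-1)$ generators of $C$ acts as multiplication by $u$. Then $\Tor^C_{\bullet}(X,k)$ is the homology of the $(d-1)$-th tensor power over $k[u]$ of the complex
$$k[u]^2\longrightarrow k[u],\qquad (f_1,f_2)\longmapsto u(f_1+f_2),$$
placed in homological degrees $1$ and $0$. This complex is the direct sum of the complex $D=(u:k[u]\rightarrow k[u])$ and of a copy of $k[u]$ in homological degree $1$. In the tensor power, every summand having a factor $D$ has finitely generated homology killed by $u$, hence finite-dimensional homology. The remaining summand is $k[u]$ in homological degree $d-1$. So $\Tor_i^C(X,k)$ is finite-dimensional for $i\leq d-2$ and infinite-dimensional for $i=d-1$. The module $M=X\otimes_CA$ satisfies $\Tor^A_i(M,k)=\Tor^C_i(X,k)$. It is therefore of type $\FP_{d-2}$ and not of type $\FP_{d-1}$.
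\Edm

\end{document}
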